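# Nearly Time Optimal Patchy Feedbacks from Sublevel Sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ancona and Bressan proved that a nonlinear control system $\dot x=f(x,u)$ can be steered into an $\varepsilon$-neighborhood of the origin by a patchy feedback, exceeding the minimum time by at most $\varepsilon$. We give a short proof of their theorem, under the original assumptions. The patches are defined by a single formula, as sublevel sets of finitely many smooth functions, one for each control value in use.

## 1 - Introduction

This paper deals with the problem of steering the system
$$\dot x=f(x,u),\qquad x\in\mathbb R^n,\quad u(t)\in\mathbf U\subset\mathbb R^m, \tag{1.1}$$
close to the origin in nearly minimum time, by a feedback $u=U(x)$. In general such a feedback must be discontinuous, so the meaning of the closed-loop equation
$$\dot x=f\big(x,U(x)\big),\qquad x(0)=y, \tag{1.2}$$
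requires some care. One possibility is to sample the state and hold the control constant over short time intervals, as in [7, 8, 9, 10]. Another is to restrict the discontinuities of $U$. The patchy feedbacks of Ancona and Bressan [1] are piecewise constant laws for which (1.2) has Carathéodory solutions, that is, absolutely continuous curves satisfying the equation at a.e. time. These solutions are also robust under perturbations [2].

**Definition 1.1.** Let an open set $\Omega\subset\mathbb R^n$ be covered by a finite, totally ordered family of open sets $\Omega_\alpha$, the *patches*, with smooth boundaries and outer normals $\mathbf n_\alpha$. Given values $v_\alpha\in\mathbf U$, put
$$\alpha^*(x)\doteq\max\{\alpha\,;\ x\in\Omega_\alpha\},\qquad U(x)\doteq v_{\alpha^*(x)}\qquad(x\in\Omega). \tag{1.3}$$
The map $U$ is a *patchy feedback* on $\Omega$ if, for every $\alpha$,
$$f(x,v_\alpha)\cdot\mathbf n_\alpha(x)<0\qquad\text{for all }x\in(\Omega\cap\partial\Omega_\alpha)\setminus\bigcup_{\beta\succ\alpha}\Omega_\beta. \tag{1.4}$$

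This is the working form of the definition in [3, Remarks 1.1 and 1.3] and [5, Remark 1]. Its variants are addressed in Remark 3.1.

Our assumptions are those of [3].

**(H)** The set $\mathbf U$ is bounded, $f$ is of class $C^2$ on $\mathbb R^n\times\mathbb R^m$, and $|f(x,u)|\le c\,(1+|x|)$ for all $x\in\mathbb R^n$, $u\in\mathbf U$.

Write $\mathcal U$ for the set of measurable controls with values in $\mathbf U$, and $x(t;y,u)$ for the trajectory of (1.1) issuing from $y$. The closed ball of radius $r$ about the origin is denoted by $B_r$. For $\varepsilon>0$, the penalized minimum time problem of [3] has the value function
$$V(y)\doteq\inf_{t\ge0,\ u\in\mathcal U}\Big\{t+\varphi_\varepsilon\big(x(t;y,u)\big)\Big\},\qquad
\varphi_\varepsilon(x)\doteq\begin{cases}\dfrac{|x|^2}{\varepsilon^2-|x|^2}&\text{if }|x|<\varepsilon,\\[2mm] \infty&\text{if }|x|\ge\varepsilon.\end{cases} \tag{1.5}$$

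**Theorem 1** (Ancona and Bressan [3]). *Assume (H) and fix $\varepsilon,T>0$. There is a patchy feedback $U$ on a neighborhood of*
$$\Lambda_{T,\varepsilon}\doteq\{y\,;\ V(y)\le T,\ |y|\ge\varepsilon\}$$
*with the following property. For each $y\in\Lambda_{T,\varepsilon}$ the problem (1.2) has Carathéodory solutions, and every one of them, continued as far as possible, reaches $B_\varepsilon$ no later than time $V(y)+\varepsilon$.*

The minimum time $T_{\min}(y)$ from $y$ to the origin is at least $V(y)$. Hence we have

**Corollary.** *If $T_{\min}(y)\le T$ and $|y|\ge\varepsilon$, the same feedback steers $y$ into $B_\varepsilon$ no later than time $T_{\min}(y)+\varepsilon$.*

The main obstacle to a proof is explained in [3]. If each patch carries its own approximation of the value function, with error $\eta$, a trajectory may lose time $\eta$ at every change of patch. Reducing $\eta$ does not obviously help, because the number of patches may grow as $\eta\to0$.

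Ancona and Bressan avoid these losses by a geometric construction. They approximate $V$ by a minimum of paraboloids, place lens-shaped domains along its level sets, and cut the lenses along some of the hyperplanes where two paraboloids agree. Bressan and Priuli [5] shortened this argument considerably and extended it to more general costs. Theirs is the simplest earlier proof known to us. It still needs the paraboloids, uniform estimates on the lenses, an alternative deciding which cuts to make, and a covering of each layer between level sets.

Our proof uses none of this geometry. We accept a loss at every switching, but we bound the number of patches *before* choosing $\eta$. Given $\delta>0$, we fix control values $v_1,\dots,v_N$ and denote by $L_j$ the derivative along $f(\cdot,v_j)$. For arbitrarily small $\eta$, we then find functions $w_1,\dots,w_N$, all within $\eta$ of one value function, such that
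$$L_j^2w_j\le C,\qquad\qquad\min_jL_jw_j\le-1+C\delta$$
on the relevant region, with $C$ independent of $\delta$ and $\eta$. Up to a smoothing, the patches are the sets
$$\big\{x\,;\ w_j(x)+\delta\,L_jw_j(x)<\lambda_0+k\delta^2\big\}, \tag{1.6}$$
and lower levels have priority. Since the $w_j$ almost coincide, $v_j$ is used only where $L_jw_j$ is almost minimal. There both $w_j$ and $w_j+\delta L_jw_j$ decrease at a rate at least $1-C\delta$. The first fact gives near optimality, and the second gives (1.4). The number of patches is $O(N/\delta^2)$, whatever the value of $\eta$.

The use of a semiconcave value function and the ordering of patches by levels come from [3, 5], and a smooth terminal cost is also used in [5]. Lemma 1 collects standard facts of dynamic programming [4, 6]. That semiconcavity keeps a good constant control good for a short time is a familiar principle in feedback stabilization [7, 11]. The new ingredient is the choice (1.6) of the patches, with the resulting count of the switching losses.

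## 2 - Preliminary results

Fix $\varepsilon,T>0$ and set $M\doteq T+3$. Since $\varphi_\varepsilon\ge M$ outside some ball of radius less than $\varepsilon$, we can choose radii $0<r_0<r<\varepsilon$ and a function $g\in C^\infty(\mathbb R^n)$ with
$$0\le g\le\min\{\varphi_\varepsilon,M\},\qquad\qquad g(x)=M\quad\text{for }|x|\ge r_0.$$
We shall work with the value function
$$W(y)\doteq\inf_{t\ge0,\ u\in\mathcal U}\Big\{t+g\big(x(t;y,u)\big)\Big\}, \tag{2.1}$$
which satisfies $0\le W\le\min\{V,M\}$, and with the region
$$K\doteq\{y\,;\ W(y)<M,\ |y|\ge r\}.$$

A trajectory whose cost in (2.1) is less than $M$ ends in $B_{r_0}$ at a time $t<M$. By (H) and Gronwall's lemma, it lies in $B_R$, where $R\doteq(1+\varepsilon)e^{cM}$. Therefore $W=M$ outside $B_R$. For the same reason, $W$ is unchanged if we multiply $f$ by a smooth, compactly supported function of $x$ with values in $[0,1]$ which equals $1$ on $B_R$.

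The feedback will be built inside $B_R$, and $V$ will enter only through the inequality $W\le V$. We may thus assume that $f(x,u)=0$ for large $|x|$. Then $f$, $D_xf$ and $D_x^2f$ are bounded and uniformly continuous on $\mathbb R^n\times\mathbf U$.

From now on, $C$ denotes positive constants, not always the same, which depend only on the data and on the choices made so far. **They never depend on the parameters $\delta,\sigma,N$ introduced below.**

**Lemma 1.** *The function $W$ is Lipschitz continuous, and $W(x)-\kappa|x|^2$ is concave for some $\kappa>0$. Moreover, there is $\sigma_0>0$ such that, for every $y\in K$ and $0<\sigma\le\sigma_0$, some $v\in\mathbf U$ satisfies*
$$W\big(y+\sigma f(y,v)\big)\le W(y)-\sigma+C\sigma^2. \tag{2.2}$$

**Proof. 1.** Only times $t\le M$ matter in (2.1). By the variational equations and Gronwall's lemma, the first and second derivatives of the functions $y\mapsto t+g(x(t;y,u))$ are bounded uniformly for $t\le M$, $u\in\mathcal U$. Hence these functions have a common Lipschitz constant, and they become concave after subtracting $\kappa|y|^2$, with a common $\kappa$. Both properties pass to the infimum.

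**2.** Choose $\sigma_0>0$ with $\sigma_0\sup|f|\le r-r_0$. Given $y\in K$ and $0<\sigma\le\sigma_0$, take a pair $(t,u)$ whose cost in (2.1) is less than $\min\{M,\,W(y)+\sigma^2\}$, and call $x(\cdot)$ its trajectory. Then $|x(t)|<r_0$, so $t>\sigma$. Using the remaining part of the control from the point $x(\sigma)$, we obtain
$$W\big(x(\sigma)\big)\le W(y)-\sigma+\sigma^2.$$
Let $\bar z$ be the average over $[0,\sigma]$ of $z(s)\doteq y+\sigma f(y,u(s))$. Then $|z(s)-y|\le C\sigma$ and
$$|\bar z-x(\sigma)|\le\int_0^\sigma\big|f(y,u(s))-f(x(s),u(s))\big|\,ds\le C\sigma^2.$$
Jensen's inequality for the concave function $z\mapsto W(z)-\kappa|z-y|^2$, followed by the Lipschitz bound on $W$, gives
$$\frac1\sigma\int_0^\sigma W\big(z(s)\big)\,ds\le W(\bar z)+C\sigma^2\le W(y)-\sigma+C\sigma^2.$$
Thus (2.2) holds with $v=u(s)$ for a suitable $s$. $\square$

Given control values $v_1,\dots,v_N$, we write $f_j\doteq f(\cdot,v_j)$ and $L_jw\doteq\nabla w\cdot f_j$. The next lemma attaches to each $v_j$ its own approximation of $W$, obtained by looking a short time ahead along $f_j$.

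**Lemma 2.** *For every $0<\delta<1$ there are values $v_1,\dots,v_N\in\mathbf U$ and functions $w_1,\dots,w_N\in C^2(\mathbb R^n)$, constant outside a compact set, such that*
$$|w_j-W|\le\frac{C\delta^3}{N},\qquad|L_jw_j|\le C,\qquad L_j^2w_j\le C\qquad\text{on }\mathbb R^n, \tag{2.3}$$
$$\min_jL_jw_j\le-1+C\delta\qquad\text{on }K. \tag{2.4}$$

**Proof. 1.** Since $\mathbf U$ is bounded and $f$ is uniformly continuous, there are $v_1,\dots,v_N\in\mathbf U$ such that
$$\min_j\ \sup_x|f(x,v)-f_j(x)|\le\delta\qquad\text{for every }v\in\mathbf U. \tag{2.5}$$
Now that $N$ is fixed, set $\sigma\doteq\min\{\sigma_0,\,\delta^3/N\}$. Let $Z$ be the convolution of $W$ with a nonnegative mollifier supported in $B_{\sigma^2}$. By Lemma 1,
$$|Z-W|\le C\sigma^2,\qquad|\nabla Z|\le C,\qquad D^2Z\le2\kappa I.$$
Define
$$w_j(y)\doteq Z\big(x(\sigma;y,v_j)\big).$$
This function is $C^2$ and equals $M$ for large $|y|$.

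For fixed $y$ and $j$, put $a(t)\doteq Z(x(t;y,v_j))$. Then
$$|a'|=|\nabla Z\cdot f_j|\le C,\qquad\qquad a''=D^2Z(f_j,f_j)+\nabla Z\cdot(Df_j\,f_j)\le C.$$
Since $w_j(x(t;y,v_j))=a(\sigma+t)$, we have
$$w_j(y)=a(\sigma),\qquad L_jw_j(y)=a'(\sigma),\qquad L_j^2w_j(y)=a''(\sigma).$$
Together with $|a(\sigma)-W(y)|\le|a(\sigma)-a(0)|+|Z(y)-W(y)|\le C\sigma$, this proves (2.3).

**2.** Given $y\in K$, choose $v$ as in (2.2), and then $j$ attaining the minimum in (2.5). The points $x(\sigma;y,v_j)$ and $y+\sigma f(y,v)$ are at distance at most $\sigma\delta+C\sigma^2$. As $\sigma\le\delta$, the corresponding function $a$ satisfies
$$a(\sigma)-a(0)\le-\sigma+C\sigma\delta.$$
The upper bound on $a''$ yields $a'(\sigma)\le a'(t)+C\sigma$ for $0\le t\le\sigma$. Averaging over $t$, we conclude that
$$L_jw_j(y)=a'(\sigma)\le\frac{a(\sigma)-a(0)}{\sigma}+C\sigma\le-1+C\delta.\qquad\square$$

## 3 - Proof of the theorem

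Let $0<\delta<1$ be small, and take $v_j,w_j$ from Lemma 2. The smallness conditions on $\delta$ will involve only $\varepsilon$, $T$ and the constants $C$.

**1.** The function $w_j+\delta L_jw_j$ is $C^1$ and constant outside a compact set. By mollification we find $\psi_j\in C^\infty(\mathbb R^n)$ with
$$\big\|\psi_j-(w_j+\delta L_jw_j)\big\|_{C^1}\le\delta^2. \tag{3.1}$$
By (2.3), for small $\delta$ we have
$$|\psi_j-W|\le C\delta<1. \tag{3.2}$$

**Claim.** *If $x\in K$ and $\psi_j(x)\le\min_i\psi_i(x)+\delta^2$, then*
$$L_jw_j(x)\le-1+C\delta,\qquad\qquad L_j\psi_j(x)<0. \tag{3.3}$$

Indeed, by (3.1) and (2.3), at the point $x$ we have for every $i$
$$\delta\,(L_jw_j-L_iw_i)\le(\psi_j-\psi_i)+|w_j-w_i|+2\delta^2\le C\delta^2.$$
Choosing $i$ according to (2.4) gives the first inequality in (3.3). The second follows from it, for small $\delta$, because
$$L_j\psi_j\le L_jw_j+\delta L_j^2w_j+C\delta^2\le-1+C\delta.$$

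**2.** We now define the feedback. By Sard's theorem, the critical values of each $\psi_j$ form a null set. We can therefore choose $\lambda_0\in\,]-2,-1[$ so that all the levels $\lambda_k\doteq\lambda_0+k\delta^2$ are regular values of all the $\psi_j$. Let $p$ be the first index with $\lambda_p\ge T+1$. Then
$$\lambda_p<T+2,\qquad\qquad p\le(T+4)/\delta^2. \tag{3.4}$$
For $1\le k\le p$ and $1\le j\le N$, assign the control value $v_j$ to the patch
$$\Omega_{k,j}\doteq\{x\,;\ \psi_j(x)<\lambda_k\}. \tag{3.5}$$
This set has a $C^\infty$ boundary, with outer normal $\nabla\psi_j/|\nabla\psi_j|$. Order the indices by declaring $(k,j)\prec(k',j')$ when $k>k'$, or when $k=k'$ and $j<j'$. Let $U$ be given by (1.3) on the open set
$$\Omega\doteq\Big(\bigcup_{k,j}\Omega_{k,j}\Big)\setminus B_r.$$
From (3.2) and $T+1\le\lambda_p<T+2$ we get
$$\{V\le T\}\subset\{W\le T\}\subset\Omega_{p,1},\qquad\qquad\overline{\Omega_{k,j}}\subset\{W<M\}\subset B_R.$$
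Since $r<\varepsilon$, the set $\Omega$ is a neighborhood of $\Lambda_{T,\varepsilon}$, and it is contained in $B_R$.

For $\alpha=(k,j)$, consider the compact set
$$D_\alpha\doteq\big\{x\in\overline{\Omega_\alpha}\,;\ |x|\ge r\big\}\setminus\bigcup_{\beta\succ\alpha}\Omega_\beta\ \subset\ K.$$
At any $x\in D_\alpha$ we have $\psi_j(x)\le\lambda_k$, while $\psi_i(x)\ge\lambda_{k-1}$ for all $i$. For $k>1$ the latter holds because $x\notin\Omega_{k-1,i}$, and for $k=1$ because $\psi_i>-1>\lambda_0$. By the Claim, **both inequalities (3.3) hold throughout $D_\alpha$**. The second one implies (1.4), so $U$ is a patchy feedback.

**3.** We next check the general properties of patchy feedbacks that we need. They are due to Ancona and Bressan [1], and have short proofs for the patches (3.5).

*(a) Along any solution in $\Omega$, the index $\alpha^*(x(t))$ is nondecreasing.* Let $\alpha=(k,j)$ be its largest value on an interval $[s,s']$, attained at time $s_0$. On $[s_0,s']$, as long as the solution remains in $\Omega_\alpha$, it lies in $D_\alpha$ and follows $f_j$. By (3.3), $\psi_j(x(t))$ then decreases, so it cannot reach the value $\lambda_k$. Hence the solution does not leave $\Omega_\alpha$, and $\alpha^*(x(s'))=\alpha\succeq\alpha^*(x(s))$.

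*(b) A solution starts from every $y\in\Omega$.* Let $\alpha=(k,j)$ be the largest index with $y\in\overline{\Omega_\alpha}$. Then $y\in D_\alpha$, so $L_j\psi_j(y)<0$. For small $t>0$, the curve $x(t;y,v_j)$ therefore lies in $\Omega_\alpha$. It also avoids $B_r$ and all higher patches, so it solves (1.2).

*(c) A solution on a bounded interval $[0,\tau[$ either tends to a point of $B_r$ or can be continued.* Since $f$ is bounded, the solution has a limit at $\tau$. By (a), its index has a constant value $(k,j)$ near $\tau$. There $\psi_j(x(t))$ decreases, so the limit belongs to $\Omega_{k,j}$. If the limit is not in $B_r$, it is in $\Omega$, and (b) applies.

**4.** Finally, let $y\in\Lambda_{T,\varepsilon}$ and let $x:[0,\tau]\to\Omega$ solve (1.2). By (a), there are times $0=t_0<\dots<t_\nu=\tau$, with $\nu\le Np$, such that the index is constant on each interval $]t_{\ell-1},t_\ell[$. If its value there is $(k,j)$, then (3.3) and (2.3) give
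$$\begin{aligned}(1-C\delta)(t_\ell-t_{\ell-1})&\le w_j\big(x(t_{\ell-1})\big)-w_j\big(x(t_\ell)\big)\\ &\le W\big(x(t_{\ell-1})\big)-W\big(x(t_\ell)\big)+\frac{C\delta^3}{N}.\end{aligned}$$
Summing over $\ell$, and using (3.4) and $0\le W\le V$, we obtain
$$(1-C\delta)\,\tau\le W(y)+Cp\,\delta^3\le V(y)+C\delta.$$
Since $V(y)\le T$, a sufficiently small $\delta$ makes $\tau\le V(y)+\varepsilon$, for all such $y$ and all solutions.

By (b) and (c), every maximal solution from $y$ therefore tends to a point of $B_r$ at some time not exceeding $V(y)+\varepsilon$. As $r<\varepsilon$, it has entered $B_\varepsilon$ before then. $\square$

**Remark 3.1.** The original definition in [1] equips each patch with a vector field pointing inward along its whole boundary. Such a field is easy to write down here. For $\alpha=(k,j)$, take a smooth function $\chi$ with values in $[0,1]$, equal to $1$ on $D_\alpha$ and supported in the open set $\{L_j\psi_j<0\}$. Then
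$$\chi f_j-(1-\chi)\nabla\psi_j$$
points strictly inward on all of $\partial\Omega_\alpha$, and agrees with $f(\cdot,v_j)$ wherever the patch is in use.

If connected patches are required, replace each $\Omega_\alpha$ by its finitely many components. If the patches must be contained in $\Omega$, choose $\lambda_0$ so that the levels are regular also for the restrictions of the $\psi_j$ to $\partial B_r$, and use the sets $\Omega_\alpha\setminus B_r$. Their boundaries are piecewise smooth, and trajectories leave $\Omega$ only through $\partial B_r$, as allowed in [3, Remarks 1.2 and 1.3]. None of these changes affects the feedback $U$.
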